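\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dm}{d_{\mathrm m}}
\newcommand{\dc}{d_{\mathrm c}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ac}{\textsc{Anchored Capture}}

\title{Efficiently Computing Approximate Cores in Semi-Centroid Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In semi-centroid clustering, $n$ agents are divided into $k$ clusters, each with a center.
An agent's loss is her distance to the center plus her distance to the farthest member of her cluster, and the two distances may be measured in unrelated metrics.
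A clustering is in the $\alpha$-core if no $n/k$ agents can all reduce their losses by a factor of more than $\alpha$ by forming a cluster of their own.
Cookson, Shah, and Yu proved that the $3$-core is never empty.
Their proof solves an NP-hard subproblem, and the factor they achieve in polynomial time is $3+2\sqrt3 \approx 6.46$.

We close this gap when the distances between cluster members are Euclidean: a clustering in the $3$-core can then be computed in polynomial time, for any dimension, any $k$, and any metric for the centers.
When both metrics are arbitrary, we do not close the gap completely, but we lower the polynomial-time factor to $2+\sqrt2 \approx 3.41$.
Both results come from one algorithm, which evaluates a potential cluster by its distances to a single \emph{anchor} point.

The analysis also gives a polynomial-time $2$-approximation of fully justified representation.
Furthermore, when the two metrics are positive multiples of each other, it shows that the $\alpha$-core is non-empty for an explicit $\alpha<3$.
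\end{abstract}

\section{Introduction} \label{sec:introduction}

When people are divided into groups, they often care about two things at once: what their group is given, and who else is in it.
A student assigned to a project team wants an interesting topic as well as teammates with a similar background.
A resident assigned to a community group wants a nearby meeting place as well as fellow members with similar interests.
In both examples, closeness in the first respect says little about closeness in the second.

A well-studied way to make such a division fair is to respect proportional entitlements.
If $n$ agents share $k$ clusters, then any $n/k$ of them can claim one cluster, and they should not be much better off by doing so.
This requirement, the \emph{core}, was studied by \citet{chen} for agents who care only about their cluster's center, and by \citet{cms} for agents who care only about the other members.
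In both models, simple polynomial-time algorithms achieve the best approximation factors known for general instances, namely $1+\sqrt2$ and $2$.

\citet{csy} combined the two concerns in their model of \emph{semi-centroid clustering}.
Here, the known guarantees for existence and for computation are far apart.
A $3$-approximation to the core always exists, but the proof repeatedly finds the most cohesive set of $n/k$ remaining agents, which is NP-hard.
With an approximation algorithm for this step, the guarantee of \citet{csy} deteriorates to $3+2\sqrt3\approx 6.46$.
This leaves open whether the factor $3$ can be achieved efficiently.

Our first result (in Section~\ref{sec:main}) is a polynomial-time algorithm with factor $2+\sqrt2\approx 3.41$ for arbitrary metrics.
It estimates the cohesiveness of a set through one anchor point.
The estimate can be off by a factor of $2$.
However, it only needs to be accurate for coalitions in which some member has small loss, and for these, the error is at most that member's loss.

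Our second result (in Section~\ref{sec:euclidean}) answers the question affirmatively when distances between members are Euclidean.
If averages of nine agents are allowed as anchors, the same algorithm achieves the factor $3$, with no additional error term.
The exponent of the running time is large, but it depends on neither the dimension nor $k$.

\section{The Key Fairness Concepts} \label{sec:prelims}

There is a set $N$ of $n$ \emph{agents}, a finite non-empty set $M$ of possible \emph{centers}, and a number $k$ of clusters.
We write $p=\lceil n/k\rceil$, and call a set $T\subseteq N$ with $|T|\geq p$ a \emph{coalition}.
Two pseudo-metrics are given: the \emph{member metric} $\dm$ on $N$, and the \emph{center metric} $\dc$ on $N\cup M$.
For a point $z$ and a non-empty set $S \subseteq N$, let $\rad(z,S)=\max_{j\in S}\dm(z,j)$.

\begin{definition}[Dual metric loss \citep{csy}] \label{def:loss}
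The \emph{loss} of agent $i$ for a non-empty set $S\subseteq N$ with center $y\in M$ is
\[
\ell_i(S,y)=\rad(i,S)+\dc(i,y).
\]
\end{definition}

We use this notation also when $i\notin S$.
Setting $\dm\equiv0$ gives centroid clustering, and setting $\dc\equiv0$ gives non-centroid clustering with maximum loss.
If $\dm=\lambda d$ and $\dc=(1-\lambda)d$ for one pseudo-metric $d$ and some $\lambda\in[0,1]$, we speak of the \emph{$\lambda$-weighted single metric loss}.

A \emph{clustering} consists of at most $k$ pairs $(C_t,y_t)$, where the sets $C_t$ partition $N$ and $y_t\in M$.
Clusters may be empty, and different clusters may use the same center.
For $i\in C_t$, we write $L_i=\ell_i(C_t,y_t)$ for the loss of $i$ in the clustering.

\begin{definition}[Approximate core] \label{def:core}
A clustering is in the \emph{$\alpha$-core} if for every coalition $T$ and every center $y\in M$, some agent $i\in T$ satisfies $L_i\leq\alpha\cdot\ell_i(T,y)$.
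\end{definition}

We also consider the following relaxation, which compares the best-off member of a coalition before the deviation with the worst-off member after it.

\begin{definition}[Fully justified representation] \label{def:fjr}
A clustering satisfies \emph{$\alpha$-FJR} if for every coalition $T$ and every center $y\in M$, we have $\min_{i\in T}L_i\leq\alpha\cdot\max_{i\in T}\ell_i(T,y)$.
\end{definition}

\section{Our Main Result for General Metrics} \label{sec:main}

The algorithm has two parameters: a \emph{margin} $a\geq0$ and a finite set $Z$ of \emph{anchors}.
Anchors are points in a pseudo-metric space containing $(N,\dm)$.
In this section, they are simply the agents.

\begin{definition}[Anchored cost] \label{def:cost}
The \emph{cost} of a non-empty set $S\subseteq N$ with anchor $z$ and center $y$ is
\[
\cost(S,z,y)=\rad(z,S)+\max_{i\in S}\bigl(\dm(i,z)+\dc(i,y)\bigr).
\]
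\end{definition}

By the triangle inequality, $\rad(i,S)\leq\dm(i,z)+\rad(z,S)$.
Therefore,
\begin{align}
\ell_i(S,y)\leq\cost(S,z,y)\qquad\text{for all } i\in S. \label{eqn:cost-upper}
\end{align}

In its first phase, the algorithm repeatedly removes a set $S_t$ of $p$ agents with the smallest cost $r_t$.
In its second phase, cluster $t$ is opened to all agents within member distance $a r_t$ of $S_t$.
Each such agent receives an \emph{offer}, which bounds her loss in that cluster no matter who else joins it.
Every agent then takes her best offer.
This two-phase design is due to \citet{csy}; the anchored cost and its analysis are new.
Algorithm~\ref{alg:main} gives the details.

\begin{algorithm}
\caption{\ac} \label{alg:main}
\textbf{Input:} Instance $(N,M,\dm,\dc,k)$, anchors $Z$, margin $a\geq0$

\textbf{Output:} Clustering $(C_t,y_t)_t$
\begin{algorithmic}
\State Let $U_1\leftarrow N$ and $t\leftarrow1$.
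\While{$U_t\neq\emptyset$} \Comment{First phase}
  \State Choose $S_t\subseteq U_t$ of size $\min(p,|U_t|)$, $z_t\in Z$, and $y_t\in M$ to minimize $\cost(S_t,z_t,y_t)$.
  \State Let $r_t\leftarrow\cost(S_t,z_t,y_t)$ and $U_{t+1}\leftarrow U_t\setminus S_t$.
  \State Let $E_t\leftarrow\{i\in N\mid \dm(i,u)\leq a r_t\text{ for some }u\in S_t\}$ be the agents \emph{eligible} for cluster $t$.
  \State Let $t\leftarrow t+1$.
\EndWhile
\For{$i\in N$} \Comment{Second phase}
  \State Among all $t$ with $i\in E_t$, choose one with the smallest offer $g_t(i)=\ell_i(S_t,y_t)+a r_t$.
  \State Place $i$ in $C_t$.
\EndFor
\end{algorithmic}
\end{algorithm}

Ties are broken arbitrarily.
The first phase has $\lceil n/p\rceil\leq k$ rounds, and every agent receives an offer because $S_t\subseteq E_t$.
The output is therefore a clustering.

\begin{theorem} \label{thm:main}
With $Z=N$ and $a=\sqrt2-1$, \ac{} runs in polynomial time and outputs a clustering in the $(2+\sqrt2)$-core, for every dual metric loss.
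\end{theorem}

The analysis has two further consequences.
The first concerns fully justified representation, for which the polynomial-time factor of \citet{csy} is $4$.

\begin{corollary} \label{cor:fjr}
With $Z=N$ and $a=0$, the output of \ac{} satisfies $2$-FJR, for every dual metric loss.
\end{corollary}

The second shows that the factor $3$ can be beaten when both parts of the loss come from one metric.

\begin{corollary} \label{cor:weighted}
Consider the $\lambda$-weighted single metric loss, with $\lambda\in(0,1]$.
\begin{enumerate}
\item With $Z=N$ and $a=0$, the output of \ac{} is in the $(1+1/\lambda)$-core.
\item The $\alpha_\lambda$-core is non-empty, where $\alpha_\lambda=\frac12\bigl(3-\lambda+\sqrt{\lambda^2+2\lambda+9}\bigr)<3$.
\end{enumerate}
\end{corollary}

The second part is an existence statement only; its proof does not give an efficient algorithm.

\subsection{Running Time Analysis} \label{sec:time}

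Consider one round, and let $q=\min(p,|U_t|)$.
For each pair $(z,y)$, we scan the agents of $U_t$ in order of increasing $\dm(\cdot,z)$.
A heap holds the $q$ scanned agents with the smallest values of $\dm(i,z)+\dc(i,y)$.
For each prefix of length at least $q$, we record the largest value in the heap plus the distance from $z$ to the last scanned agent.

Each recorded number is at least the cost of the set in the heap.
Conversely, for any set $S\subseteq U_t$ of size $q$, the number recorded when the last member of $S$ is scanned is at most $\cost(S,z,y)$.
Hence, the smallest recorded number identifies an optimal set.
Given the distances, the algorithm uses $O(k\,|Z|\,|M|\,n\log n)$ arithmetic operations and comparisons in total.

\subsection{What a Coalition Is Offered: The Key Lemma} \label{sec:key}

The following lemma contains everything we need to know about the second phase.
It does not depend on how the sets $S_t$ are chosen.

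\begin{lemma} \label{lem:key}
Suppose that the first phase chooses sets $S_t\subseteq U_t$ of size $\min(p,|U_t|)$, centers $y_t$, and numbers $r_t\geq\max_{i\in S_t}\ell_i(S_t,y_t)$.
Let $T$ be a coalition and $y\in M$.
Let $t$ be the first round with $S_t\cap T\neq\emptyset$, let $x\in S_t\cap T$, and write $r=r_t$.
Then the output satisfies
\begin{align}
L_x&\leq(1+a)\,r. \label{eqn:first}
\end{align}
If $\ell_x(T,y)\leq ar$, then it also satisfies
\begin{align}
L_i&\leq\dm(i,x)+\dc(i,y)+\dc(x,y)+(1+a)\,r\qquad\text{for all }i\in T. \label{eqn:second}
\end{align}
\end{lemma}

\begin{proof}
We first show that offers are honored.
Let $i,j\in C_h$ for some $h$.
Since $j\in E_h$, some $u\in S_h$ has $\dm(j,u)\leq ar_h$, so
$\dm(i,j)\leq\dm(i,u)+ar_h\leq\rad(i,S_h)+ar_h$.
Maximizing over $j$ and adding $\dc(i,y_h)$ gives $L_i\leq g_h(i)$.
Because $i$ took her smallest offer, it follows that $L_i\leq g_t(i)$ whenever $i\in E_t$.

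For $x\in S_t\subseteq E_t$, this gives $L_x\leq\ell_x(S_t,y_t)+ar\leq(1+a)r$, which is \eqref{eqn:first}.

Now suppose that $\ell_x(T,y)\leq ar$, and let $i\in T$.
Then $\dm(i,x)\leq\rad(x,T)\leq ar$, so $i\in E_t$.
The triangle inequalities of the two metrics give
\begin{align*}
\rad(i,S_t)&\leq\dm(i,x)+\rad(x,S_t),\\
\dc(i,y_t)&\leq\dc(i,y)+\dc(x,y)+\dc(x,y_t).
\end{align*}
We add these, and use $\rad(x,S_t)+\dc(x,y_t)\leq r$ and $L_i\leq g_t(i)$, to obtain \eqref{eqn:second}.
\end{proof}

It remains to bound $r$.
By the choice of $t$, we have $T\subseteq U_t$.
Every subset of $T$ of size $p$ was therefore available in round $t$, and passing to a subset does not increase the cost.
Thus, under \ac,
\begin{align}
r\leq\cost(T,z,y)\qquad\text{for all }z\in Z. \label{eqn:greedy}
\end{align}

\subsection{Proof of Theorem~\ref{thm:main} and Corollaries}

In each proof, we fix a coalition $T$ and a center $y$, and take $x$ and $r$ from Lemma~\ref{lem:key}.

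\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time was bounded in Section~\ref{sec:time}.
For $a=\sqrt2-1$, we have
\[
1+\frac1a=\frac{2}{1-a}=2+\sqrt2.
\]
If $\ell_x(T,y)\geq ar$, then \eqref{eqn:first} gives $L_x\leq(1+1/a)\cdot\ell_x(T,y)$, and we are done.

Otherwise, write $m=\rad(x,T)$ and $c=\dc(x,y)$, so that $m+c<ar$.
Let $i\in T$ maximize $\dm(i,x)+\dc(i,y)$, and let $D$ be the maximum value.
Since $x\in T$, we have $D\leq\ell_i(T,y)$.
Applying \eqref{eqn:greedy} with the anchor $z=x$ gives
\[
r\leq m+D.
\]
Because $m<ar$, this implies $r\leq D/(1-a)$.
Starting from \eqref{eqn:second} and using $c<ar-m$, we now obtain
\begin{align*}
L_i&\leq D+c+(1+a)r\\
&\leq D+(r-m)+2ar\\
&\leq 2D+\frac{2a}{1-a}\cdot D\\
&\leq\frac{2}{1-a}\cdot\ell_i(T,y). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fjr}]
By \eqref{eqn:first} and \eqref{eqn:greedy}, $L_x\leq r\leq\cost(T,x,y)$.
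Since $x\in T$, each of the two summands of $\cost(T,x,y)$ is at most $\max_{i\in T}\ell_i(T,y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weighted}]
Write $e=\max_{j\in T}d(x,j)$ and $c=(1-\lambda)d(x,y)$, so that $\ell_x(T,y)=\lambda e+c$.
Every $i\in T$ has $d(i,y)\leq e+d(x,y)$.
Together with \eqref{eqn:cost-upper}, this gives
\begin{align}
\max_{i\in T}\ell_i(T,y)\leq\cost(T,x,y)\leq2\lambda e+(1-\lambda)e+c=(1+\lambda)e+c. \label{eqn:weighted}
\end{align}
For the first part, \eqref{eqn:first}, \eqref{eqn:greedy} and \eqref{eqn:weighted} imply that $L_x\leq(1+\lambda)e+c\leq(1+1/\lambda)\cdot\ell_x(T,y)$.

For the second part, we change the first phase: it now chooses $S_t$ and $y_t$ to minimize $r_t=\max_{i\in S_t}\ell_i(S_t,y_t)$ exactly.
Lemma~\ref{lem:key} and \eqref{eqn:weighted} still apply.
Let $i\in T$ maximize $\ell_i(T,y)$.
Since $T\subseteq U_t$, we have $r\leq\ell_i(T,y)$.
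Write $\alpha=\alpha_\lambda$, and use the margin $a=1/(\alpha-1)$.
The identity $\alpha^2-(3-\lambda)\alpha-2\lambda=0$ is equivalent to
\[
1-\lambda+(2+\lambda)a=\alpha-1.
\]
If $\ell_x(T,y)\geq ar$, then $L_x\leq\alpha\cdot\ell_x(T,y)$ by \eqref{eqn:first}.
Otherwise, \eqref{eqn:weighted} gives
\[
\lambda r+c\leq\lambda(1+\lambda)e+(1+\lambda)c=(1+\lambda)\cdot\ell_x(T,y)<(1+\lambda)ar.
\]
Substituting this bound on $c$ into \eqref{eqn:second} yields
\[
L_i\leq\ell_i(T,y)+c+(1+a)r\leq\ell_i(T,y)+\bigl(1-\lambda+(2+\lambda)a\bigr)r\leq\alpha\cdot\ell_i(T,y).
\]
Finally, $\alpha_\lambda<3$ because $\lambda^2+2\lambda+9<(3+\lambda)^2$ for $\lambda>0$.
\end{proof}

\subsection{Comparison with a Black-Box Analysis} \label{sec:black-box}

Suppose that all we knew about the first phase is that it approximates the most cohesive cluster within a factor $\beta$, so that $r\leq\beta\cdot\max_{i\in T}\ell_i(T,y)$.
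Applying \eqref{eqn:second} to the worst-off member of $T$ would give the factor $\max(1+1/a,\,1+\beta(1+2a))$.
For the best margin, this equals
\[
\tfrac12\Bigl(\beta+2+\sqrt{\beta^2+8\beta}\Bigr).
\]
The values $\beta=1$ and $\beta=4$ give the two bounds $3$ and $3+2\sqrt3$ of \citet{csy}.
Achieving $\beta<2$ is NP-hard, by the standard reduction from \textsc{Clique} in which $\dc\equiv0$, edges have length $1$, and non-edges have length $2$.
Unless $\mathrm P=\mathrm{NP}$, this route therefore ends at $2+\sqrt5\approx4.24$.
Theorem~\ref{thm:main} does better because it uses the additive bound $r\leq m+D$, together with the fact that $m$ is small whenever the bound is needed.

\section{The Factor 3 for Euclidean Member Distances} \label{sec:euclidean}

We now assume that the agents are points of a Euclidean space of arbitrary dimension, with $\dm(i,j)=\norm{i-j}$.
Several agents may share a location, and the center metric $\dc$ remains arbitrary.
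For an integer $s\geq2$, let
\[
Z_s=\Bigl\{\tfrac1s(q_1+\cdots+q_s)\;\Bigm|\; q_1,\ldots,q_s\in N\Bigr\},
\]
where repetitions are allowed.

\begin{theorem} \label{thm:euclidean}
If $\dm$ is Euclidean, then with $Z=Z_9$ and $a=1/2$, \ac{} runs in polynomial time and outputs a clustering in the $3$-core.
\end{theorem}

The reason is that the factor $3$ has slack in the member part of the loss.
It survives if this part is overestimated by a factor of $3/2$, provided that the center part is evaluated exactly.
The next lemma supplies one anchor with this accuracy for all members of a coalition at once.

\begin{lemma} \label{lem:anchor}
For every non-empty $T\subseteq N$ and every $s\geq2$, there is an anchor $z\in Z_s$ such that
\[
\norm{i-z}+\rad(z,T)\leq\sqrt{\frac{2s}{s-1}}\cdot\rad(i,T)\qquad\text{for all }i\in T.
\]
\end{lemma}

\begin{proof}
For a tuple $(q_1,\ldots,q_s)\in T^s$, let $z=\frac1s\sum_h q_h$ be its mean and $\sigma^2=\frac1s\sum_h\norm{q_h-z}^2$ its variance.
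Expanding the squares shows that every point $u$ satisfies
\begin{align}
\frac1s\sum_{h=1}^s\norm{u-q_h}^2=\norm{u-z}^2+\sigma^2. \label{eqn:variance}
\end{align}
Fix a tuple of maximum variance.

We first bound $\rad(z,T)$.
Let $j\in T$, and replace one entry $q_h$ by $j$.
This moves the mean by $(j-q_h)/s$.
Applying \eqref{eqn:variance} to the new tuple, with $u$ equal to the old mean $z$, shows that the new variance is
\[
\sigma^2+\frac{\norm{j-z}^2-\norm{q_h-z}^2}{s}-\frac{\norm{j-q_h}^2}{s^2}.
\]
By maximality, $\norm{j-z}^2-\norm{q_h-z}^2\leq\norm{j-q_h}^2/s$.
Averaging over $h$ and using \eqref{eqn:variance} with $u=j$ gives
\[
\norm{j-z}^2-\sigma^2\leq\frac{\norm{j-z}^2+\sigma^2}{s}.
\]
Since $j\in T$ was arbitrary, $\rad(z,T)^2\leq\frac{s+1}{s-1}\cdot\sigma^2$.

Next, let $i\in T$.
All $q_h$ lie in $T$, so \eqref{eqn:variance} with $u=i$ gives $\norm{i-z}^2+\sigma^2\leq\rad(i,T)^2$.
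By the Cauchy--Schwarz inequality,
\[
\norm{i-z}+\rad(z,T)
\leq\norm{i-z}+\sqrt{\frac{s+1}{s-1}}\cdot\sigma
\leq\sqrt{1+\frac{s+1}{s-1}}\cdot\sqrt{\norm{i-z}^2+\sigma^2}
\leq\sqrt{\frac{2s}{s-1}}\cdot\rad(i,T). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclidean}]
Fix a coalition $T$ and a center $y$, and take $x$ and $r$ from Lemma~\ref{lem:key}.
If $\ell_x(T,y)\geq r/2$, then \eqref{eqn:first} gives $L_x\leq\frac32r\leq3\cdot\ell_x(T,y)$.

Now suppose that $\ell_x(T,y)<r/2$.
Let $z\in Z_9$ be the anchor that Lemma~\ref{lem:anchor} provides for $T$; its factor is $\sqrt{18/8}=3/2$.
Let $i\in T$ maximize $\norm{i-z}+\dc(i,y)$.
By \eqref{eqn:greedy},
\[
r\leq\rad(z,T)+\norm{i-z}+\dc(i,y)\leq\tfrac32\rad(i,T)+\dc(i,y).
\]
Moreover, $\dm(i,x)+\dc(x,y)\leq\ell_x(T,y)<r/2$.
Substituting both bounds into \eqref{eqn:second}, we get
\[
L_i\leq\dc(i,y)+\tfrac12r+\tfrac32r\leq3\rad(i,T)+3\,\dc(i,y)=3\cdot\ell_i(T,y).
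\]

Finally, $|Z_9|\leq n^9$, and each distance between an anchor and an agent can be computed with a number of operations linear in the dimension.
By Section~\ref{sec:time}, the rest of the algorithm uses $O(k\,|M|\,n^{10}\log n)$ operations.\footnote{For rational input, each comparison involves only a constant number of square roots of rational numbers. It can therefore be decided exactly in time polynomial in the input length.}
\end{proof}

Appendix~\ref{sec:examples} shows that the factors in Theorems~\ref{thm:main} and~\ref{thm:euclidean} are tight for the algorithm with the stated parameters.

\section{Related Work} \label{sec:related}

\subsection{Proportional Fairness in Centroid Clustering}

\citet{chen} introduced the core to clustering.
They showed that their \textsc{Greedy Capture} algorithm achieves the factor $1+\sqrt2$, and that no factor below $2$ is possible in general.
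\citet{micha-shah} obtained sharper bounds in particular spaces.
\citet{cdo-lower} raised the general lower bound to $2.1508$.
Since centroid clustering is the case $\dm\equiv0$, this lower bound applies to the dual metric loss as well.
When every agent is a possible center, the optimal factor is $2$ \citep{cdo-agents}.

Our first phase closes each set as soon as it contains $p$ agents, and the analysis follows the first set that meets a coalition.
This is how \citet{kkk} use their \textsc{Truncated Greedy Capture} algorithm to obtain proportional representation; the argument via the first such set goes back to \citet{chen}.

\subsection{Non-Centroid and Semi-Centroid Clustering}

For non-centroid clustering with maximum loss, \citet{cms} showed that removing smallest balls around agents gives a clustering in the $2$-core.
When $\dc\equiv0$ and $Z=N$, our first phase coincides with their algorithm.
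They also brought fully justified representation, which originates in participatory budgeting \citep{pps}, to clustering, and obtained it by removing most cohesive clusters.
\citet{bdkp} showed that the exact core can be empty in this model.

The work closest to ours is that of \citet{csy}.
The model is theirs, as is the idea of following a greedy phase by letting agents switch to clusters that they do not harm too much.
Lemma~\ref{lem:key} is a version of their argument that keeps the member and center distances apart.
They also give bounds for the weighted single metric loss that depend on $\lambda$, and they import the factors $3$ and $3+2\sqrt3$ to that setting.
Theorem~\ref{thm:main} and Corollary~\ref{cor:weighted} improve on both imported factors.

\subsection{Small Certificates for Enclosing Balls}

That the center of a smallest enclosing ball can be approximated from a number of points independent of the dimension is due to \citet{bhi}; see also \citet{badoiu-clarkson} and, for the connection with variance maximization, \citet{clarkson}.
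Lemma~\ref{lem:anchor} is a variant of this principle.
We need it in a form that compares the anchored estimate with the radius $\rad(i,T)$ of each individual member, since the critical member is determined in part by the unrelated metric $\dc$.

\section{Concluding Remarks and Open Questions} \label{sec:conclusion}

For Euclidean member distances, the factor $3$ that was known to be attainable for the dual metric loss is attainable in polynomial time.
For arbitrary member distances, our result falls short of this: the factor is $2+\sqrt2$, and we do not know whether $3$ can be reached.
The hardness of the first phase, noted in Section~\ref{sec:black-box}, rules out a general analogue of Lemma~\ref{lem:anchor} unless $\mathrm P=\mathrm{NP}$.
It does not rule out a different algorithm.

The smallest $\alpha$ for which the $\alpha$-core is always non-empty also remains unknown; it lies between $2.1508$ and $3$.
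Finally, the enumeration of $n^9$ anchors makes the algorithm of Theorem~\ref{thm:euclidean} impractical, and a fast algorithm with the same guarantee would be useful.

\appendix

\section{Tight Examples} \label{sec:examples}

In both examples, $k=2$, the centers are $M=\{y,y'\}$, and $\dc$ is given by positions on the real line.
The examples concern \ac{} only; they are not lower bounds for other algorithms.

\subsection{General Metrics}

Let $a=\sqrt2-1$ and $N=\{x,u,v,i,j,w\}$, so $p=3$.
In the member metric, $x,u,v$ share one location, and each of $i,j,w$ is at distance $a$ from it.
The remaining distances are $\dm(i,j)=a$ and $\dm(i,w)=\dm(j,w)=2a$.
The positions for the center metric are:
\begin{center}
\begin{tabular}{c|c|c|c|c}
$i,j$ & $x,y$ & $y'$ & $u,v$ & $w$\\ \hline
$-(1-2a)$ & $0$ & $1$ & $2$ & $100$
\end{tabular}
\end{center}

Every triple has cost at least $1$ with center $y'$.
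With center $y$, a triple containing $u$, $v$, or $w$ has cost at least $2$, and $\{x,i,j\}$ has cost $1$ with its best anchor.
The algorithm may therefore choose $S_1=\{x,u,v\}$ and $y_1=y'$, with $r_1=1$.
Then $r_2\geq99$.
All agents are eligible for the first cluster and prefer its offer, so $C_1=N$.

The resulting losses are $L_x=1+a$ and $L_i=L_j=2a+(2-2a)=2$.
For $T=\{x,i,j\}$, we have $\ell_x(T,y)=a$ and $\ell_i(T,y)=\ell_j(T,y)=1-a$.
All three agents thus improve by a factor of exactly $2+\sqrt2$.

\subsection{Euclidean Member Distances}

Let $a=1/2$ and $N=\{x,u,i,w\}$, so $p=2$.
In the member metric, $x,u,i$ are at the point $0$ of the real line, and $w$ is at $1/2$.
In the center metric, $i,y,x,y',u,w$ are at $-1,\,0,\,\frac12,\,\frac32,\,\frac52,\,100$, respectively.

Each center has at most one agent at distance less than $1$, so every pair has cost at least $1$.
The algorithm may choose $S_1=\{x,u\}$ and $y_1=y'$, with $r_1=1$.
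Then $r_2\geq98$, and again $C_1=N$.
The losses are $L_x=3/2$ and $L_i=3$, whereas $T=\{x,i\}$ has $\ell_x(T,y)=1/2$ and $\ell_i(T,y)=1$.
Both agents improve by a factor of exactly $3$.

\end{document}
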